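# Matrix bounded differences inequalities under negative regression

Claude

*Autonomous unpublished manuscript*

We prove the Gaussian bounded differences inequality for matrix-valued functions of binary random variables satisfying negative regression. The variance is the one known in the independent case, namely the norm of the sum of the squared difference bounds. Even for strongly Rayleigh measures, this variance was available for general functions only in inequalities of Bernstein type. The result follows from a criterion on the spectral radius of a coupling matrix, and the proof reveals the variables in an order determined by a matrix-valued density. The same method gives Gaussian and Bernstein bounds for coupling independent spin systems, and an upper matrix Chernoff bound under negative regression.

## 1. Introduction

Let $X$ be a random vector in $S^n$, where $S$ is a finite set, and let $f$ map $S^n$ to the Hermitian $m\times m$ matrices. We say that $f$ has differences bounded by positive semidefinite matrices $C_1,\dots,C_n$ if

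$$(f(x)-f(x'))^2\preceq C_j^2\quad\text{whenever $x$ and $x'$ differ only at the site $j$.}\tag{1.1}$$

Put $\sigma^2=\|\sum_jC_j^2\|$. The law of $X$ satisfies the matrix bounded differences inequality with constant $c$ if, for every $m$ and every such $f$,

$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{y^2}{c\,\sigma^2}\Big),\qquad y>0.\tag{1.2}$$

The position of the norm matters: $\sigma^2$ can be smaller than $\sum_j\|C_j\|^2$ by a factor $\min(m,n)$.

Tropp [20] proved (1.2) for independent variables, and Paulin, Mackey and Tropp [18] proved it under a two-sided Dobrushin condition. For negatively dependent binary variables the scalar theory is well developed. Pemantle and Peres [19] treated the stochastic covering property, which holds for all strongly Rayleigh measures [5, 19]. Garbe and Vondrák [12], repairing an argument of Dubhashi and Ranjan [10], obtained Gaussian concentration under the weaker assumption of negative regression.

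The matrix theory is less complete. Chernoff bounds for linear functions are due to Kyng and Song [15] and to Kaufman, Kyng and Soldà [14], and exponential bounds for general functions to Aoun, Banna and Youssef [4]. Under stochastic covering, Adamczak and Polaczyk [2] proved (1.2) with $\sum_j\|C_j\|^2$ in place of $\sigma^2$, and asked whether the norms could be traded for the semidefinite order. Their answer, and the sharper one of Adamczak and Kavvadias [1] for homogeneous stochastic covering and strongly Rayleigh measures, is of Bernstein type. Ercan [11] recently obtained Gaussian bounds for Lorentzian laws. His variance is a uniform bound on the carré du champ of the replacement walk, which need not be of order $\sum_jC_j^2$, because an absent element may be inserted at a large rate. To our knowledge, (1.2) was open for strongly Rayleigh measures, and under negative regression it was open even for linear $f$.

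We prove here that **negative regression implies (1.2) with $c=2$**. As in Marton [17], Chazottes et al. [6] and Joulin [13], the increments of a Doob martingale are bounded through couplings. As in [12], the variables are revealed in an adaptive order. The obstacle is that the right order depends on the sizes of the $C_j$, and a matrix has a different size in each direction. We therefore pass to the dual inequality for matrix entropy, a duality also used in [11]. The dual problem supplies a positive matrix $R$ at every step, and we choose the next variable from the numbers $\operatorname{Tr}(RC_j^2)$.

Section 2 defines two coupling conditions and records the trace inequalities that we need. Section 3 contains the general results: a Gaussian bound on the cube (Theorem 3.2), a Gaussian bound for any finite alphabet (Theorem 3.4) and a Bernstein bound (Theorem 3.5). Section 4 verifies the conditions for negatively dependent measures and for some spin systems. It ends with a Chernoff bound for monotone functions under negative regression.

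## 2. Notation and preliminaries on couplings

Let $\mu$ be the law of $X$, and write $\nu(g)$ for the mean of $g$ under a measure $\nu$. A *pinning* of $\mu$ is a conditional law $\nu=\mu(\cdot\mid X_j=x_j,\ j\in\Lambda)$, where the event has positive probability and $\Lambda$ may be empty. Its marginal at the site $k$ is $\nu_k$. The site $k$ is *active* if $\nu_k$ is not a Dirac mass, and $A(\nu)$ is the set of active sites. For $k\in A(\nu)$ and $\nu_k(a)>0$, the pinning $\nu^{k,a}=\nu(\cdot\mid X_k=a)$ satisfies
$$A(\nu^{k,a})\subset A(\nu)\setminus\{k\}.$$
When $S=\{0,1\}$, we set $p_j(\nu)=\nu_j(1)$ and $v_j(\nu)=p_j(\nu)(1-p_j(\nu))$.

**Definition 2.1.** *Let $S=\{0,1\}$. Given a pinning $\nu$ and, for each $k\in A(\nu)$, a coupling $\pi_k$ of $\nu^{k,1}$ and $\nu^{k,0}$, put*
$$D_{kj}=\pi_k\{(x,x'):x_j\ne x'_j\},\qquad k,j\in A(\nu).$$
*The measure $\mu$ has coupling radius at most $\kappa$ if, for every pinning with an active site, the couplings can be chosen so that $D$ has spectral radius at most $\kappa$.*

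**Definition 2.2.** *The measure $\mu$ on $S^n$ is $\kappa$-coupling independent if, for every pinning $\nu$, every $k\in A(\nu)$ and all $a,b$ charged by $\nu_k$, the laws $\nu^{k,a}$ and $\nu^{k,b}$ have a coupling with expected Hamming distance at most $\kappa$.*

The second notion is that of Chen and Zhang [8]. On the cube it bounds the row sums of $D$, so it implies the first. Since $D_{kk}=1$, we always take $\kappa\ge1$.

**Lemma 2.3.** *Let $D$ be a square matrix with nonnegative entries and spectral radius $r$. For every vector $c$ there is an index $k$ with $(Dc)_k\le rc_k$.*

**Proof.** By the Perron–Frobenius theorem, $w^{\mathsf T}D=rw^{\mathsf T}$ for some nonzero $w\ge0$. Hence $\sum_kw_k((Dc)_k-rc_k)=0$, and some $k$ with $w_k>0$ has the required property. $\square$

From now on $f$ satisfies (1.1), and $K=\max_j\|C_j\|>0$. For a positive definite matrix $R$, define a norm and a family of weights by
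$$\|G\|_R=\|GR^{1/2}\|_{\mathrm{HS}},\qquad c_j(R)=\|C_j\|_R.$$
If $G$ is Hermitian, then $\|G\|_R^2=\operatorname{Tr}(RG^2)$. In particular, $c_j(R)^2$ is linear in $R$, and $\|C_j^2\|_R\le Kc_j(R)$. Changing one site at a time in (1.1) gives

$$\|f(x)-f(x')\|_R\le\sum_{j:\,x_j\ne x_j'}c_j(R),\qquad \|f(x)-f(x')\|\le K\,\#\{j:x_j\neq x_j'\}.\tag{2.1}$$

So, for any coupling $\pi$ of two measures $\nu'$ and $\nu''$,

$$\|\nu'(f)-\nu''(f)\|_R\le\sum_j\pi(x_j\ne x_j')\,c_j(R).\tag{2.2}$$

The same bound holds in operator norm with $K$ in place of $c_j(R)$.

The entropy of a function $\rho$ with positive definite values is
$$\operatorname{Ent}_\nu(\rho)=\nu(\eta(\rho))-\eta(\nu(\rho)),\qquad \eta(R)=\operatorname{Tr}(R\log R).$$
It is nonnegative because $\eta$ is convex. We use two classical facts, in which $G$ is Hermitian and $R$ is positive definite. Lieb's theorem [16] states that $R\mapsto\operatorname{Tr}\exp(G+\log R)$ is concave. Klein's inequality states that

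$$\operatorname{Tr}\big(R(\log R-G)\big)\ge\operatorname{Tr}R-\operatorname{Tr}e^G.\tag{2.3}$$

Finally, let $\psi(u)=(e^u-1-u)/u^2$. This function is increasing on $\mathbb R$, and $\psi(u)\le1/(2-2u/3)$ for $0\le u<3$.

**Lemma 2.4.** *Let $\xi$ be a Bernoulli variable with parameter $p$, let $R_0,R_1$ be positive definite with $\mathbb ER_\xi=R$, and let $W$ be Hermitian. Then*

$$\mathbb E\big[(\xi-p)\operatorname{Tr}(R_\xi W)\big]\le\operatorname{Ent}(R_\xi)+h\,\|W\|_R^2\tag{2.4}$$

*in each of the following cases:*

1. *$h=1/8$;*
2. *$h=p(1-p)\psi(b)$ and $\|W\|\le b$;*
3. *$h=p\,\psi(b)$ and $W\preceq bI$.*

**Proof.** Let $L(w)=\log\mathbb Ee^{(\xi-p)w}$ and $H=\log R-L(W)$. By Lieb's theorem and Jensen's inequality,
$$\mathbb E\operatorname{Tr}e^{H+(\xi-p)W}\le\operatorname{Tr}e^{H+L(W)}=\operatorname{Tr}R.$$
Apply (2.3) to $R_\xi$ with $G=H+(\xi-p)W$, and average. This gives
$$\mathbb E\big[(\xi-p)\operatorname{Tr}(R_\xi W)\big]\le\operatorname{Ent}(R_\xi)+\operatorname{Tr}(RL(W)).$$

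It remains to check that $L(w)\le hw^2$ on the spectrum of $W$. Case 1 is Hoeffding's lemma. Case 2 follows from $e^u\le1+u+\psi(b)u^2$ for $u\le b$. Case 3 follows from $L(w)\le p(e^w-1-w)$. $\square$

Two comments apply to what follows.

1) We state upper deviation bounds only. Except in Section 4.3, replacing $f$ by $-f$ gives the same bounds for the smallest eigenvalue.

2) Section 3 uses (1.1) only through (2.1), and only for pairs $(x,x')$ charged by the couplings. If all these pairs differ at exactly two sites $i,j$, it is enough that $f$ be defined on the support of $\mu$ and satisfy $(f(x)-f(x'))^2\preceq C_i^2+C_j^2$ on them.

## 3. Deviation bounds under coupling conditions

All our bounds come from the following induction. Its point is that the site $k$ may depend on $R$.

**Lemma 3.1.** *Fix $\theta>0$, and let $\Phi(\nu,R)\ge0$ be defined for all pinnings $\nu$ and positive definite matrices $R$. Assume that, whenever $A(\nu)\neq\emptyset$, for each $R$ there is $k\in A(\nu)$ such that*

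$$\sum_a\nu_k(a)\Big\{\theta\operatorname{Tr}\big[R_a\big(\nu^{k,a}(f)-\nu(f)\big)\big]+\Phi(\nu^{k,a},R_a)\Big\}\le\operatorname{Ent}_{\nu_k}(R_\cdot)+\Phi(\nu,R)\tag{3.1}$$

*for all positive definite $(R_a)$ with $\sum_a\nu_k(a)R_a=R$. Assume also that $\Phi(\mu,R)\le\operatorname{Tr}(RB)$ for a fixed Hermitian $B$ and all $R$. Then, for every Hermitian $H$,*

$$\mathbb E\operatorname{Tr}\exp\big(H+\theta(f(X)-\mathbb Ef(X))\big)\le\operatorname{Tr}\exp(H+B).\tag{3.2}$$

*In particular,*

$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp(-\theta y+\|B\|).\tag{3.3}$$

**Proof.** We claim that every pinning $\nu$ and every function $\rho$ with positive definite values satisfy

$$\theta\,\nu\big(\operatorname{Tr}[\rho\,(f-\nu(f))]\big)\le\operatorname{Ent}_\nu(\rho)+\Phi(\nu,\nu(\rho)).\tag{3.4}$$

We argue by induction on $|A(\nu)|$. If $A(\nu)$ is empty, the left side vanishes. Otherwise, take the site $k$ given by the assumption for $R=\nu(\rho)$, and put $R_a=\nu^{k,a}(\rho)$. The left side of (3.4) equals
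$$\theta\sum_a\nu_k(a)\Big\{\nu^{k,a}\big(\operatorname{Tr}[\rho\,(f-\nu^{k,a}(f))]\big)+\operatorname{Tr}\big[R_a(\nu^{k,a}(f)-\nu(f))\big]\Big\}.$$
By the induction hypothesis and (3.1), this is at most
$$\sum_a\nu_k(a)\operatorname{Ent}_{\nu^{k,a}}(\rho)+\operatorname{Ent}_{\nu_k}(R_\cdot)+\Phi(\nu,R).$$
The two entropy terms add up to $\operatorname{Ent}_\nu(\rho)$, which proves (3.4).

Now take $\nu=\mu$, $\rho=\exp(H+\theta(f-\mu(f)))$ and $R=\mu(\rho)$. Then
$$\operatorname{Ent}_\mu(\rho)=\operatorname{Tr}(RH)+\theta\,\mu\big(\operatorname{Tr}[\rho\,(f-\mu(f))]\big)-\operatorname{Tr}(R\log R).$$
So (3.4) yields $\operatorname{Tr}(R(\log R-H-B))\le0$. By (2.3), $\operatorname{Tr}R\le\operatorname{Tr}e^{H+B}$, which is (3.2). Taking $H=0$ and applying Markov's inequality gives (3.3). $\square$

**Theorem 3.2.** *Assume that the measure $\mu$ on $\{0,1\}^n$ has coupling radius at most $\kappa$. Then (3.2) holds for every $\theta>0$ with $B=\frac18\kappa^2\theta^2\sum_jC_j^2$. Consequently, for $y>0$,*

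$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{2y^2}{\kappa^2\sigma^2}\Big).\tag{3.5}$$

**Proof.** Let $\gamma=\kappa^2\theta^2/8$ and
$$\Phi(\nu,R)=\gamma\sum_{j\in A(\nu)}c_j(R)^2.$$
Given $\nu$ and $R$, choose couplings as in Definition 2.1. Lemma 2.3 provides $k\in A(\nu)$ such that
$$\sum_{j\in A(\nu)}D_{kj}\,c_j(R)\le\kappa\,c_k(R).$$
Put $p=p_k(\nu)$ and $\Delta=\nu^{k,1}(f)-\nu^{k,0}(f)$, so that $\nu^{k,a}(f)-\nu(f)=(a-p)\Delta$. Coupled configurations agree at inactive sites, so (2.2) gives $\|\Delta\|_R\le\kappa c_k(R)$. By case 1 of Lemma 2.4 with $W=\theta\Delta$,
$$\theta\sum_a\nu_k(a)(a-p)\operatorname{Tr}(R_a\Delta)\le\operatorname{Ent}_{\nu_k}(R_\cdot)+\gamma\,c_k(R)^2.$$
Since $c_j(\cdot)^2$ is linear and $A(\nu^{k,a})\subset A(\nu)\setminus\{k\}$, we also have
$$\sum_a\nu_k(a)\Phi(\nu^{k,a},R_a)\le\Phi(\nu,R)-\gamma\,c_k(R)^2.$$
The sum of the last two displays is (3.1), so Lemma 3.1 applies. Taking $\theta=4y/(\kappa^2\sigma^2)$ in (3.3) gives (3.5). $\square$

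**Remark 3.3.** For independent bits, $\kappa=1$, and (3.5) has the optimal exponent of the scalar bounded differences inequality. In general, Jensen's inequality and (3.2) give
$$\mathbb E\lambda_{\max}(f(X)-\mathbb Ef(X))\le\kappa\sigma\sqrt{\tfrac12\log m}.$$
An inequality of Bernstein type leaves an additional term $K\log m$. When $K$ is comparable to $\sigma$, that term is larger by a factor of order $\sqrt{\log m}$.

For larger alphabets, the sites at which a coupling disagrees may depend on the revealed value. We handle this by charging part of each step to the next one.

**Theorem 3.4.** *Assume that the measure $\mu$ on $S^n$ is $\kappa$-coupling independent. Then (3.2) holds for every $\theta>0$ with $B=\kappa^2\theta^2\sum_jC_j^2$. Consequently, (1.2) holds with $c=4\kappa^2$, whatever the size of $S$.*

**Proof.** Let $\beta=\kappa^2\theta^2/2$ and
$$\Phi(\nu,R)=\beta\Big(2\sum_{j\in A(\nu)}c_j(R)^2-\max_{j\in A(\nu)}c_j(R)^2\Big),$$
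where an empty maximum is $0$. Given $\nu$ and $R$, let $k$ maximize $c_j(R)$ over $A=A(\nu)$. Write $q_a=\nu_k(a)$ and $F_a=\nu^{k,a}(f)$. By symmetrization,
$$\theta\sum_aq_a\operatorname{Tr}[R_a(F_a-\nu(f))]=\sum_{a,b}q_aq_b\,\frac\theta2\operatorname{Tr}[(R_a-R_b)(F_a-F_b)].$$
Apply case 1 of Lemma 2.4 to the pair $R_a,R_b$, with $p=1/2$ and $W=2\theta(F_a-F_b)$. It bounds $\frac\theta2\operatorname{Tr}[(R_a-R_b)(F_a-F_b)]$ by
$$\frac{\eta(R_a)+\eta(R_b)}2-\eta\Big(\frac{R_a+R_b}2\Big)+\frac{\theta^2}4\Big(\|F_a-F_b\|_{R_a}^2+\|F_a-F_b\|_{R_b}^2\Big).$$
By (2.2), $\|F_a-F_b\|_{R_a}\le\kappa\max_{j\in A}c_j(R_a)$. Averaging over $a,b$ and using the convexity of $\eta$, we obtain

$$\theta\sum_aq_a\operatorname{Tr}[R_a(F_a-\nu(f))]\le\operatorname{Ent}_{\nu_k}(R_\cdot)+\beta\sum_aq_a\max_{j\in A}c_j(R_a)^2.\tag{3.6}$$

Let $A_a=A(\nu^{k,a})$. A maximum of nonnegative numbers over $A$ is at most their maximum over $A_a$ plus their sum over $A\setminus A_a$. As $k\in A\setminus A_a$, it follows that
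$$\beta\max_{j\in A}c_j(R_a)^2+\Phi(\nu^{k,a},R_a)\le\beta\Big(2\sum_{j\in A}c_j(R_a)^2-c_k(R_a)^2\Big).$$
The right side is linear in $R_a$, and by the choice of $k$ its average over $a$ is $\Phi(\nu,R)$. Together with (3.6), this proves (3.1). Finally, take $\theta=y/(2\kappa^2\sigma^2)$ in (3.3). $\square$

The preceding bounds ignore the marginals of $\mu$. The next one takes them into account, which is useful when the bits are strongly biased.

**Theorem 3.5.** *Assume that the measure $\mu$ on $\{0,1\}^n$ is $\kappa$-coupling independent, and let $V=\|\sum_jv_j(\mu)C_j^2\|$. Then, for $y>0$,*

$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{y^2}{4\kappa^2(V+2Ky)}\Big).\tag{3.7}$$

**Proof.** Let $0<\theta\le1/(4\kappa^2K)$ and $\gamma=\kappa^2\theta^2$, so that $\theta+\gamma K\le5\theta/4$. Put
$$\Phi(\nu,R)=\gamma\sum_jv_j(\nu)c_j(R)^2.$$
Given $\nu$ and $R$, let $k$ maximize $c_j(R)$ over $A(\nu)$, and take a coupling for which $\sum_jD_{kj}\le\kappa$. Define $p$ and $\Delta$ as in the proof of Theorem 3.2.

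For $j\in A(\nu)\setminus\{k\}$, put $\delta_j=p_j(\nu^{k,1})-p_j(\nu^{k,0})$. Then $|\delta_j|\le D_{kj}$ and $p_j(\nu^{k,a})=p_j(\nu)+(a-p)\delta_j$. The concavity of $u(1-u)$ gives
$$v_j(\nu^{k,a})\le v_j(\nu)+(a-p)(1-2p_j(\nu))\delta_j,$$
while $v_k(\nu^{k,a})=0$. Hence the left side of (3.1) is at most
$$\Phi(\nu,R)-\gamma v_k(\nu)c_k(R)^2+\sum_a\nu_k(a)(a-p)\operatorname{Tr}(R_aW),$$
where
$$W=\theta\Delta+\gamma\sum_{j\in A(\nu)\setminus\{k\}}(1-2p_j(\nu))\delta_jC_j^2.$$

By (2.2) and the choice of $k$,
$$\|W\|_R\le\kappa(\theta+\gamma K)c_k(R)\le\tfrac54\kappa\theta\,c_k(R),\qquad\|W\|\le\kappa K(\theta+\gamma K)\le\tfrac5{16}.$$
Since $\frac{25}{16}\psi(\frac5{16})\le\frac{25}{16}\cdot\frac{24}{43}<1$, case 2 of Lemma 2.4 gives
$$\sum_a\nu_k(a)(a-p)\operatorname{Tr}(R_aW)\le\operatorname{Ent}_{\nu_k}(R_\cdot)+\gamma v_k(\nu)c_k(R)^2.$$
Thus (3.1) holds, and we may take $B=\gamma\sum_jv_j(\mu)C_j^2$. The choice $\theta=y/(2\kappa^2V+4\kappa^2Ky)$ is admissible and gives $\|B\|\le\theta y/2$. Now (3.3) yields (3.7). $\square$

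## 4. The case of negative dependence and of spin systems

A measure on $\{0,1\}^n$ satisfies *negative regression* if, for all disjoint sets $I,J$ and every nondecreasing $g:\{0,1\}^I\to\mathbb R$, the function $x\mapsto\mathbb E[g(X_I)\mid X_J=x]$ is nonincreasing on the support of $X_J$.

It has the *stochastic covering property* if, for every pinning $\nu$ and every $k\in A(\nu)$, the laws $\nu^{k,1}$ and $\nu^{k,0}$ can be coupled so that, off the site $k$, the second configuration is the first with at most one $0$ changed to $1$.

Strongly Rayleigh measures have both properties [5, 19]. They include determinantal measures with Hermitian kernel and weighted random spanning trees.

### 4.1. Criteria for the coupling conditions

**Proposition 4.1.** *Negative regression implies that the coupling radius is at most $2$. The stochastic covering property implies $2$-coupling independence.*

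**Proof.** The second claim is immediate from the definition. For the first, fix a pinning $\nu$ and $k\in A(\nu)$. Off the site $k$, the law $\nu^{k,1}$ is stochastically dominated by $\nu^{k,0}$. By Strassen's theorem there is a coupling $\pi_k$ under which $x_j\le x'_j$ for all $j\ne k$. For this coupling,

$$D_{kj}=p_j(\nu^{k,0})-p_j(\nu^{k,1})=-\frac{\operatorname{Cov}_\nu(X_k,X_j)}{v_k(\nu)},\qquad j\ne k.\tag{4.1}$$

Let $\Sigma$ be the covariance matrix of the active sites, and let $\Sigma_0$ be its diagonal part. Then $D=2I-\Sigma_0^{-1}\Sigma$, which is similar to the symmetric matrix $2I-\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}\preceq2I$. The spectral radius of a matrix with nonnegative entries is one of its eigenvalues, so that of $D$ is at most $2$. $\square$

**Remark 4.2.** Negative regression does not bound the row sums of $D$. For example (cf. [12]), let $X_1,\dots,X_{n-1}$ be independent fair bits and $X_n=1-X_1\cdots X_{n-1}$. This law satisfies negative regression, but conditioning on $X_n=0$ rather than $X_n=1$ moves each of the other marginals by at least $1/2$. Such measures fall outside the two-sided $\ell_\infty$-independence and stochastic covering assumptions of [1, 2, 14].

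**Proposition 4.3.** *Let $\mu$ be a ferromagnetic Ising model on a finite graph, with arbitrary external fields and with spins $s_j=2X_j-1$.*

1. *If the correlation matrix of the active sites has largest eigenvalue at most $\kappa$ under every pinning, then the coupling radius is at most $\kappa$.*
2. *The measure $\mu$ is $\chi$-coupling independent, where $\chi=\max_k\sum_j\langle s_ks_j\rangle_0$ is computed in zero field.*

**Proof.** By Holley's inequality, $\nu^{k,1}$ dominates $\nu^{k,0}$. For monotone couplings we have $D=\Sigma_0^{-1}\Sigma$, which is similar to the correlation matrix. This proves the first claim.

Ding, Song and Sun [9] proved that
$$\langle s_j\rangle_{g+h}-\langle s_j\rangle_{g-h}\le\langle s_j\rangle_h-\langle s_j\rangle_{-h}$$
for all fields $g$ with values in $[-\infty,\infty]$ and $h$ with values in $[0,\infty]$ that are not both infinite at any site. Let $g$ encode the external field and the pinning, and let $h$ be infinite at $k$ and zero elsewhere. This gives $D_{kj}\le\langle s_ks_j\rangle_0$, and the second claim follows. $\square$

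### 4.2. Applications

Theorem 3.2 and Proposition 4.1 give the result announced in the Introduction.

**Corollary 4.4.** *If $X$ satisfies negative regression, and in particular if its law is strongly Rayleigh, then every $f$ satisfying (1.1) obeys*
$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{y^2}{2\|\sum_jC_j^2\|}\Big),\qquad y>0.$$
*The same bound holds under the stochastic covering property.*

The case $m=1$ with equal $C_j$ is the Gaussian concentration theorem of [12]. Theorem 3.5 gives the following companion bound.

**Corollary 4.5.** *Under the stochastic covering property, with $V$ as in Theorem 3.5,*
$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{y^2}{16V+32Ky}\Big),\qquad y>0.$$

Compared with the stochastic covering result of [1], no homogeneity is needed, and $p_j$ is replaced by $p_j(1-p_j)$.

**Corollary 4.6.** *Consider the nearest-neighbor ferromagnetic Ising model on a finite subset of $\mathbb Z^d$, at inverse temperature $\beta<\beta_c$, with arbitrary external fields and boundary conditions. Then (3.5) and (3.7) hold with $\kappa$ equal to the zero-field susceptibility $\chi(\beta)$ of $\mathbb Z^d$.*

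**Proof.** Boundary conditions can be absorbed into the field. By Griffiths' inequality, the constant $\chi$ of Proposition 4.3 is at most $\chi(\beta)$, which is finite for $\beta<\beta_c$ [3]. $\square$

**Remark 4.7.** Chen and Feng [7] allow positive weights $w_j$ in the definition of coupling independence. On the cube their condition reads $Dw\le\kappa w$, which still bounds the spectral radius by $\kappa$. They verify it with $\kappa=O(1/\delta)$ for the hard-core model of maximum degree $\Delta$ at fugacity at most $(1-\delta)\lambda_c(\Delta)$, where $\lambda_c(\Delta)$ is the tree uniqueness threshold. So (3.5) holds throughout that regime.

Theorem 3.4 applies with $\kappa=2$ to a uniform random permutation, since exchanging the values $a$ and $b$ couples $\nu^{k,a}$ with $\nu^{k,b}$.

### 4.3. A Chernoff bound for monotone functions

In view of Remark 4.2, Theorem 3.5 does not cover negative regression: the martingale may have large jumps. For monotone functions these jumps can be large in one direction only, and case 3 of Lemma 2.4 tolerates this.

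**Theorem 4.8.** *Assume that $X$ satisfies negative regression. Let $f$ satisfy (1.1), and suppose that $f(x)\preceq f(x')$ whenever $x\le x'$. Put $U=\|\sum_jp_j(\mu)C_j^2\|$. Then, for $y>0$,*
$$\mathbb P\big(\lambda_{\max}(f(X)-\mathbb Ef(X))\ge y\big)\le m\exp\Big(-\frac{y^2}{12U+16Ky}\Big).$$

**Proof.** Let $0<\theta\le1/(8K)$ and $\gamma=3\theta^2$, and put
$$\Phi(\nu,R)=\gamma\sum_{j\in A(\nu)}p_j(\nu)c_j(R)^2.$$
Given $\nu$ and $R$, use the monotone couplings of Proposition 4.1. By Lemma 2.3, there is $k\in A(\nu)$ with
$$\sum_{j\ne k}D_{kj}c_j(R)\le c_k(R).$$
Define $p$ and $\Delta$ as before. By (4.1), $p_j(\nu^{k,a})=p_j(\nu)-(a-p)D_{kj}$ for active $j\ne k$. So the left side of (3.1) is at most
$$\Phi(\nu,R)-\gamma p\,c_k(R)^2+\sum_a\nu_k(a)(a-p)\operatorname{Tr}(R_aW),\qquad W=\theta\Delta-\gamma\sum_{j\ne k}D_{kj}C_j^2.$$

Let $(x,x')$ be charged by $\pi_k$, and let $z$ be $x$ with its $k$th bit set to $0$. Then $z\le x'$, so
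$$f(x)-f(x')\preceq f(x)-f(z)\preceq KI.$$
Hence $W\preceq\theta\Delta\preceq\frac18I$. Moreover, (2.2) gives
$$\|W\|_R\le(2\theta+\gamma K)c_k(R)\le\tfrac{19}8\theta\,c_k(R).$$
Since $(\frac{19}8)^2\psi(\frac18)\le\frac{361}{64}\cdot\frac{12}{23}<3$, case 3 of Lemma 2.4 gives
$$\sum_a\nu_k(a)(a-p)\operatorname{Tr}(R_aW)\le\operatorname{Ent}_{\nu_k}(R_\cdot)+\gamma p\,c_k(R)^2.$$
This proves (3.1), and we may take $B=\gamma\sum_jp_j(\mu)C_j^2$. The choice $\theta=y/(6U+8Ky)$ is admissible and gives $\|B\|\le\theta y/2$. The result follows from (3.3). $\square$

**Corollary 4.9.** *Assume that $X$ satisfies negative regression, and let $Z=\sum_jX_jC_j$ with $0\preceq C_j\preceq I$. If $\|\mathbb EZ\|\le M$ for some $M>0$, then for every $\delta>0$,*
$$\mathbb P\big(\|Z\|\ge(1+\delta)M\big)\le m\exp\Big(-\frac{\delta^2M}{12+16\delta}\Big).$$

**Proof.** Apply Theorem 4.8 with $y=\delta M$, noting that $K\le1$ and $U\le M$. $\square$

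**Remark 4.10.** The monotonicity assumption in Theorem 4.8 is not symmetric in $f$ and $-f$. We do not know whether the multiplicative lower bound on $\lambda_{\min}(Z)$ proved in [14], or a bound of the form (3.7) for all $f$, holds under negative regression alone.
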